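\documentclass[12pt]{article}

\usepackage{amsthm, amsmath, amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheoremstyle{parentheses}{\topsep}{\topsep}{\itshape}{}{}{}{ }{\thmnumber{(#2)}}
\theoremstyle{parentheses}
\newtheorem{claim}{}
\makeatletter\@addtoreset{claim}{theorem}\makeatother

\newcommand{\del}{\backslash}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\supp}{supp}
\newcommand{\defn}[1]{\textbf{#1}}

\title{Matroids with no large line, coline,\\ free spike or free swirl}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a $3$-connected represented matroid with no large line, coline, free spike or free swirl minor has a bounded number of cross ratios, whatever the field. Hence the matroids that omit these four minors and are representable over a given infinite field are all representable over one finite field. In the $3$-connected case, each line with at least three points can be made modular by adding a bounded number of points.
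\end{abstract}

\section{Introduction}

A line of a matroid is \defn{modular} if it meets every hyperplane. Short modular lines confine matroids to small fields. For $3$-point lines this goes back to Seymour \cite{Seymour}, and for $4$-point lines it takes the following form.

\begin{theorem}[Kapadia, \cite{Kapadia}]
A $3$-connected representable matroid that has a modular $4$-point line is ternary or quaternary.
\end{theorem}

Any line of a represented matroid becomes modular when we add its intersections with the hyperplanes, so what matters is how many points are needed. If the line already has three points, then the new ones are located by cross ratios. Here a \defn{cross ratio} of a represented matroid is a field element $\gamma \notin \{0,1\}$ such that some minor consists, up to scaling and a change of coordinates, of the vectors $(1,0)$, $(0,1)$, $(1,1)$ and $(1,\gamma)$. In this paper, we determine when the number of cross ratios is bounded.

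There are four obvious obstacles: the lines $U_{2,k}$, the colines $U_{k-2,k}$, the free spikes $\Lambda_k$ and the free swirls $\Delta_k$. Their generic representations have arbitrarily many cross ratios as $k$ grows. For $k \geq 5$, we write $\E_k$ for the class of matroids having none of these four matroids as a minor. Our main theorem says that there are no other obstacles.

\begin{theorem} \label{thm:main}
For each $k$ there is an integer $c$ such that, over any field, every $3$-connected represented matroid in $\E_k$ has at most $c$ cross ratios.
\end{theorem}

Direct sums and $2$-sums of $4$-point lines show that $3$-connectivity is needed. It is not needed for the next theorem. This settles a conjecture that is, to our knowledge, due to Geelen, Gerards and Whittle; see \cite{Geelen, GGW} for the programme to which it belongs.

\begin{theorem} \label{thm:finite}
For each $k$ and each field $\F$, there is a finite field $\F'$ over which every $\F$-representable matroid in $\E_k$ is representable. If $\F$ has positive characteristic, then $\F'$ can be given the same characteristic; otherwise, infinitely many prime fields will do. Moreover, there is an integer $q = q(k)$ such that every representable matroid in $\E_k$ is representable over a field with at most $q$ elements.
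\end{theorem}

So theorems about matroids over a fixed finite field apply to the real- and complex-representable members of $\E_k$. This includes the well-quasi-ordering theorem announced in \cite{GGW}, which we do not use. For modular lines we get the following.

\begin{corollary} \label{cor:modular}
For each $k$ there is an integer $c$ such that, if $M \in \E_k$ is $3$-connected and $\F$-representable, then each line of $M$ with at least three points becomes modular in an $\F$-representable extension by at most $c$ points.
\end{corollary}

Semple and Whittle \cite{SempleWhittle} showed that a $3$-connected representable matroid with no $U_{2,5}$- or $U_{3,5}$-minor is binary or ternary. For general $k$, the closest earlier result is that of Geelen and Whittle \cite{GeelenWhittle}, who proved that $\E_k$ contains finitely many totally free matroids. Their theorem bounds the number of independent parameters in a representation, and we rely on it. It does not by itself bound the field, since the powers of a single parameter can supply arbitrarily many cross ratios.

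Our proof takes an ultraproduct of counterexamples, in which there are infinitely many algebraically independent cross ratios. The task is to bring many of them into one finite $3$-connected minor. If this cannot be done, then we find an infinite matrix from which a certain finite minor can be obtained in only one way. Most of the paper is spent describing such matrices. They are analogues of the vital linkages of Robertson and Seymour \cite{RS}. Our division into a case with a large clique and a case on a surface comes from that setting; see also Kawarabayashi and Wollan \cite{KW}.

\section{Spikes and swirls}

In this section we show that a $3$-connected member of $\E_k$ has few independent parameters, and has none if it contains a large spike or swirl.

Undefined notation is that of Oxley \cite{Oxley}. From now on, matroids and their minors are represented over a field $K$. A \defn{dependency} of $M$ is a vector in $K^{E(M)}$ giving a linear relation among its elements, and a \defn{cocycle} is a vector orthogonal to all dependencies. Two matroids on the same ground set are \defn{equivalent} if their spaces of dependencies differ by scaling the coordinates. A matrix $A$, with rows and columns labelled by disjoint sets, stands for the matroid of $(I \; A)$. Thus removing a row is a contraction and removing a column is a deletion. We write $A[Z]$ for the submatrix on the rows and columns in $Z$.

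A matrix can be scaled so that its entries lie in the field generated by its cross ratios (see \cite{PvZ}). We denote the transcendence degree of this field over the prime field by $t(M)$. We often use the fact that a simple matroid of bounded rank with no $U_{2,k}$-minor has bounded size \cite{Kung}.

An element $e$ of $M$ is \defn{fixed} if there is no extension of $M$ by an element $e'$ in which $\{e,e'\}$ is independent and exchanging $e$ with $e'$ is an automorphism. A $3$-connected matroid with at least four elements is \defn{totally free} \cite{GOVW} if neither it nor its dual has a fixed element whose deletion has a $3$-connected cosimplification.

\begin{theorem}[Geelen, Whittle, {\cite[Section 12.2]{GeelenWhittle}}] \label{thm:GW}
For each $k$, there are finitely many totally free matroids in $\E_k$.
\end{theorem}

\begin{lemma} \label{lem:degree}
There is a bound on $t(M)$ for $3$-connected $M \in \E_k$ that depends only on $k$.
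\end{lemma}

\begin{proof}
By Theorem~\ref{thm:GW}, induction and duality, it suffices to show that $t(M) = t(\co(M \del e))$ when $e$ is fixed. Represent $M \del e$ over the algebraic closure $K_1$ of the field generated by the cross ratios of $\co(M \del e)$. If the projective point $e$ is not defined over $K_1$, then it is a generic point of an irreducible $K_1$-variety $V$ of positive dimension. A generic point $(e,e')$ of $V \times V$ then shows that $e$ is not fixed.
\end{proof}

Let $v_1, \ldots, v_n, g$ be independent vectors, with indices read modulo $n$. A rank-$n$ \defn{swirl} has elements
\[ e_i = v_i - \alpha_i v_{i+1}, \qquad f_i = v_i - \alpha_i\gamma_i v_{i+1} \qquad (\alpha_i \neq 0,\ \gamma_i \neq 0, 1), \]
and a rank-$n$ \defn{spike} has elements
\[ e_i = v_i - v_{i+1} + \alpha_i g, \qquad f_i = e_i + \gamma_i g \qquad (\gamma_i \neq 0). \]
We call either one a \defn{ring}. To treat them together, we write products for swirls and read them as sums for spikes. Let $\pi = \prod \alpha_i$. The transversal $\{f_i : i \in J\} \cup \{e_i : i \notin J\}$ is dependent exactly when $\pi \prod_{i \in J} \gamma_i$ is the identity. The ring is \defn{free}, that is, isomorphic to $\Delta_n$ or $\Lambda_n$, if this never happens. Contracting one of $e_i, f_i$ and deleting the other gives a smaller ring. Rings of rank at least four are $3$-connected.

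A \defn{pattern} is a square matrix with a constant $a$ above the diagonal, a constant $b$ below it, and diagonal entries $c_i \notin \{a,b\}$. When $\{e_1, \ldots, e_n\}$ is a basis of a ring, its matrix scales to a pattern with $a, b \neq 0$, and every such pattern gives a ring. For a spike $a = b$, while for a swirl $\pi = a/b$ and $\gamma_i = (b-c_i)/(a-c_i)$.

We need the Confinement Theorem, in the case of a subfield.

\begin{theorem}[Pendavingh, van Zwam, \cite{PvZ}] \label{thm:confine}
Let $K_0$ be a subfield of $K$. Let $A$ be a $3$-connected matrix that cannot be scaled into $K_0$, and let $P$ be a $3$-connected submatrix with entries in $K_0$. Then $A$ has a $3$-connected minor that cannot be scaled into $K_0$ and whose matrix consists of a copy of $P$, at most one more row, and at most one more column.
\end{theorem}

\begin{lemma} \label{lem:rigid}
For each $k$ there is an integer $n$ such that, if $M \in \E_k$ is $3$-connected and has a rank-$n$ ring minor, then $t(M) = 0$.
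\end{lemma}

\begin{proof}
We call a set large if its size tends to infinity with $n$. Let $K_0$ be the subfield of elements algebraic over the prime field.

\begin{claim} \label{clm:algebraic}
$M$ has a large ring minor given by a pattern $P$ over $K_0$.
\end{claim}

Label the given ring so that $\pi$ is not the identity. For each set of $k$ indices, contract $e_i$ and delete $f_i$ at all other indices. The result is not free, so some non-empty subset $J$ of the $k$ indices makes $\pi\prod_{i \in J}\gamma_i$ the identity. By Ramsey's Theorem, we may pass to a large set of indices in which $J$ always occupies the same positions. Varying one index of $J$ shows that a large set of the $\gamma_i$ have a common value $\gamma$, and that $\pi = \gamma^{-j}$ with $1 \leq j \leq k$. For a spike we scale $g$ so that $\gamma = 1$, and we are done. For a swirl, contracting $f_i$ instead of $e_i$ at $j+1$ of these indices changes $\pi$ to $\gamma$. As a further $k$ indices do not give a free swirl, $\gamma$ is a root of unity. This proves (\ref{clm:algebraic}).
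\\

Suppose that $t(M) > 0$, and apply Theorem~\ref{thm:confine} to $P$. Let $\xi$ be the restriction of the extra column to the rows of $P$, let $\eta$ be the restriction of the extra row to the columns of $P$, and let $\theta$ be their common entry, whenever these exist. The vectors $\xi$ and $\eta$ take boundedly many values, for otherwise they give a long coline or line with the first column or row of $P$. So they take constant values $\xi_0$ and $\eta_0$ on a large set $I$ of indices. Whenever we name an index below, we shrink $I$ so that it lies on one side of that index. The corresponding row and column of $P$ are then non-zero constants on $I$.

Subtracting a transcendental $\sigma$ from every entry of the $I \times I$ block gives a free ring, since each principal subdeterminant is a polynomial in $\sigma$ over $K_0$ that is non-zero at $\sigma = a$. So no sequence of pivots has this effect. In particular:

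\begin{claim} \label{clm:row}
No pivot leaves the rows in $I$ unchanged on the columns of $P$ and turns another row into $r - sr'$, where $s$ is transcendental, $r$ is a row of $P$, and $r'$ is a $K_0$-vector that is constant on $I$ and is not a multiple of $r$.
\end{claim}

Let $r_0$ and $r'_0$ be the values of $r$ and $r'$ on $I$. Choose a column $l$ such that $(r_l, r'_l)$ is not a multiple of $(r_0, r'_0)$, and let $u$ be its value on $I$. Pivoting on its entry in the new row subtracts the transcendental $u(r_0 - sr'_0)/(r_l - sr'_l)$ from the block. This proves (\ref{clm:row}).
\\

Suppose that some ratio $\xi_i/\xi_j$ is transcendental. If $\xi_0 \neq 0$, then we may assume that $\xi_i/\xi_0$ is transcendental, and pivoting on $\xi_i$ subtracts a transcendental from the block. If $\xi_0 = 0$, then pivoting on $\xi_j$ contradicts (\ref{clm:row}). By symmetry, we can therefore scale both $\xi$ and $\eta$ into $K_0$. It follows that both exist and are non-zero, and that $\theta$ is transcendental.

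Pivoting on $\theta$ subtracts $\xi_0\eta_0/\theta$ from the block, so by symmetry $\xi_0 = 0$. By (\ref{clm:row}), $\eta$ is a multiple of row $i$ of $P$ whenever $\xi_i \neq 0$. There is thus just one such row. Together with the two extra elements it forms one side of a $2$-separation, a contradiction.
\end{proof}

\section{Bridging separations}

In this section we show that a small minor of a $3$-connected matroid can be replaced by a small $3$-connected one. The argument is by blocking sequences, as in Geelen, Hlin\v{e}n\'y and Whittle \cite{GHW}. We give it in full because we have to keep the representation.

\begin{lemma} \label{lem:bridge}
If $N$ is a minor of a $3$-connected matroid $M$, then $M$ has a $3$-connected minor $N'$, of size bounded in terms of $|E(N)|$, such that every $3$-connected minor of $N$ with at least four elements is, up to equivalence and relabelling, a minor of $N'$.
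\end{lemma}

\begin{proof}
We first increase one connectivity.

\begin{claim} \label{clm:bridge}
Let $M_1$ be a minor of $M$, and let $Q, R \subseteq E(M_1)$ be disjoint sets of size at least two with $j = \kappa_{M_1}(Q,R) < 2$. Then $M$ has a minor $M_2$, of size bounded in terms of $|E(M_1)|$, that has a minor equivalent to $M_1$ and has $\kappa_{M_2}(Q,R) > j$.
\end{claim}

By Tutte's Linking Theorem, $M$ has a matrix $A$ that displays $M_1$ as a submatrix and in which $A[Q \cup R]$ has connectivity $j$ between $Q$ and $R$. By symmetry, the block with rows in $Q$ and columns in $R$ has rank $j$, and the opposite block is zero. If $j = 0$, let $B = 0$. If $j = 1$, let $B$ be the rank-one matrix that agrees with $A$ in the row and the column of a non-zero entry of the first block.

For a row $x$ and a column $y$, draw an arc $x \to y$ if $(A-B)(x,y) \neq 0$ and an arc $y \to x$ if $A(x,y) \neq 0$. Disjoint sets $Q' \supseteq Q$ and $R' \supseteq R$ have connectivity $j$ in $A[Q' \cup R']$ exactly when no arc goes from $Q'$ to $R'$. So there is a directed path from $Q$ to $R$, and adding its vertices to $M_1$ increases $\kappa(Q,R)$. Choose $A$, keeping the displayed submatrix up to scaling, so that this path is as short as possible.

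If the path is long, then it has ten consecutive vertices at distances from $Q$ at which there are no elements of $M_1$. Let $Q'$ be the set of elements of $M_1$ that are closer to $Q$, and let $R'$ be the rest of $M_1$. No arc goes from $Q'$ to $R'$, and the middle eight vertices have no arcs from $Q'$ or to $R'$.

These eight contain a set $S$ of two or four consecutive vertices for which $A[S]$ and $(A-B)[S]$ are both nonsingular. Indeed, if no pair works, then $A = 0 \neq B$ on each path arc $x \to y$ among them and $A = B \neq 0$ on each path arc $y \to x$. For a subpath $x, y, x', y'$, the matrix $A[S]$ is then antidiagonal, $(A-B)[S]$ is diagonal, and both are nonsingular.

Pivot on $A[S]$. In the matrix of $M_1$, this multiplies the block with rows in $Q'$ and columns in $R'$ by $\det (A-B)[S] / \det A[S]$, and changes nothing else. The opposite block is zero, so this is a scaling. Outside $S$, the matrices $A$ and $A - B$ are replaced by their Schur complements. Since the path has no shortcuts, its arcs outside $S$ survive. There is also a new arc between the two neighbours of $S$ on the path, because the corresponding submatrix of $A$ or $A-B$ is triangular with non-zero diagonal. So the path becomes shorter. This proves (\ref{clm:bridge}).
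\\

We may assume that $|E(N)| \geq 4$. Apply (\ref{clm:bridge}) at most twice for each partition of $E(N)$ into parts of size at least two. Every $1$- or $2$-separation of the resulting minor has at most one element of $N$ on one side. In its decomposition by direct sums and $2$-sums, one $3$-connected part is on the other side of every separation, and we take this part as $N'$.
\end{proof}

\section{Twisting an annulus}

In this section we look at matroids that contain a graph on a surface. We show that a Dehn twist has no effect on such a matroid unless there is a large ring.

Let $\Sigma$ be a compact connected surface with boundary. Let $G$ be a graph embedded in $\Sigma$ so that $\partial\Sigma$ is a union of cycles of $G$ and each face is a disc bounded by a cycle. We say that $\Sigma$ is \defn{drawn} in $M$ if $E(G) \subseteq E(M)$ and
\begin{itemize}
 \item the boundary of each face is the support of a dependency, and
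 \item each vertex has a cocycle whose support meets $E(G)$ in the edges at that vertex and, for an interior vertex, contains nothing else.
\end{itemize}
We call these cocycles \defn{stars}. By orthogonality, each face is a circuit, and the faces and stars form the cellular chain complex of $\Sigma$ with coefficients in a rank-one local system. All homology below has these coefficients. Where the local system is trivial, we scale the edges so that faces and stars have their usual signs. Each $1$-chain has a vector in $M$, namely the corresponding combination of its edges, and faces have vector zero.

A drawn annulus is \defn{$n$-wide} if its interior contains $n$ disjoint cycles parallel to its boundary, called \defn{hoops}, and there is a path $Q$ across it that meets each hoop in a path with at least one edge. We let $u$ and $u'$ be the ends of $Q$, which are its only boundary vertices.

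If the holonomy around the annulus is $1$, then each dependency of $M$ restricts to a flow that is conserved at interior vertices. Its \defn{flux} is the amount passing from one boundary to the other. If the holonomy is not $1$, then the annulus is acyclic, both absolutely and relative to its boundary. Each vertex $v$ then has a vector $\varphi(v)$, that of any $1$-chain with boundary $v$. The stars show that these vectors are independent. In this case we let $M^\circ$ be obtained from $M$ by deleting the non-boundary edges of the annulus and adding $\varphi(u)$ and $\varphi(u')$.

\begin{lemma} \label{lem:annulus}
If an $n$-wide annulus is drawn in a matroid $M$ with no rank-$n$ ring minor, then either
\begin{enumerate}[(i)]
 \item the holonomy is $1$ and each boundary cycle is a dependency, \label{out:null}
 \item the holonomy is $1$ and every dependency has flux zero, or \label{out:flux}
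 \item the holonomy is not $1$, and $\varphi(u)$ and $\varphi(u')$ are in different components of $M^\circ$. \label{out:split}
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the holonomy is $1$ and that (\ref{out:null}) and (\ref{out:flux}) fail. The hoops all have the same vector $g \neq 0$. By adding faces to a dependency with non-zero flux, we get one whose non-boundary edges in the annulus are those of $Q$. So there is a minimal set $R$, containing no non-boundary edge, such that $R$ and $g$ span the vector of $Q$. After contracting $R$, the vector $g$ is still non-zero and $Q$ has vector $\theta g$ for some $\theta$. The dependencies on the union of $Q$ and the hoops $C_i$ are now the chains $\alpha Q + \sum \beta_i C_i$ with $\alpha\theta + \sum\beta_i = 0$. Keep one edge of each $C_i \cap Q$ and one of each $C_i \setminus Q$, and contract the other edges of this union. This gives a rank-$n$ spike.

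Now suppose that the holonomy is not $1$ and that a circuit of $M^\circ$ contains $\varphi(u)$ and $\varphi(u')$. Contracting the rest of it makes these two vectors parallel. The stars show that $\varphi(u)$ and the vectors of the interior vertices remain independent. The same contractions in $Q$ and the hoops now give a rank-$n$ swirl.
\end{proof}

Let $\Sigma$ be drawn in $M$, let $E' = E(M) \setminus E(G)$, and let $H$ be the first homology group of $\Sigma$ relative to its set of boundary vertices. The space of dependencies of $M$ is the full preimage of a subspace $W$ of $H \oplus K^{E'}$.

Fix a set $B$ of boundary edges. Given a system $P$ of disjoint arcs in $\Sigma$ that join boundary vertices and otherwise avoid $\partial\Sigma$, let $H_P \subseteq H$ be spanned by the classes of these arcs and of the edges in $B$. We define $M(P)$ to be the matroid on $E'$ whose dependencies are the projections of the vectors in $W \cap (H_P \oplus K^{E'})$. It depends only on the isotopy class of $P$. If the arcs are paths of $G$, then $M(P)$ is the minor obtained by contracting $B$ and these paths and deleting the other edges of $G$.

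\begin{lemma} \label{lem:twist}
Suppose that $M$ has no rank-$n$ ring minor, and let $\tau$ be the Dehn twist in an $n$-wide annulus in the interior of $\Sigma$. Then $M(\tau P)$ is equivalent to $M(P)$ for every $P$.
\end{lemma}

\begin{proof}
If the holonomy is $1$, then $\tau$ acts on $H$ by adding to each class its flux times the class of a hoop. In outcomes (\ref{out:null}) and (\ref{out:flux}) of Lemma~\ref{lem:annulus}, this preserves $W$. It takes $H_P$ to $H_{\tau P}$, so $M(\tau P) = M(P)$.

So assume that (\ref{out:split}) holds. Since faces are circuits, each component of the complement of the open annulus has all its edges in one component of $M^\circ$. Each of $\varphi(u)$ and $\varphi(u')$ is spanned by the boundary cycle through its vertex. Hence the annulus separates $\Sigma$, and $H = H^+ \oplus H^-$ with one summand for each side. Adding faces moves any dependency off the non-boundary edges of the annulus. So there is a partition $(E^+, E^-)$ of $E'$ such that $W = W^+ \oplus W^-$, where $W^{\pm} \subseteq H^{\pm} \oplus K^{E^{\pm}}$.

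The twist lifts to the local system so as to act trivially on $H^-$ and by a scalar on $H^+$, namely the holonomy or its inverse. This action takes $H_P$ to $H_{\tau P}$. Combined with the same scaling of $E^+$, it preserves $W$.
\end{proof}

\section{Vital matrices}

Let $A$ be a possibly infinite matrix and let $T$ be a finite set of its rows and columns, called \defn{terminals}. We call $A$ \defn{vital} if, in each finite submatrix containing $T$, the only way to get a minor on $T$ equivalent to $A[T]$ is to contract the other rows and delete the other columns. In that case each non-terminal row or column has a non-zero terminal entry, and we always scale it so that the first such entry is $1$. We call $A$ \defn{restricted} if, for some $n$, no finite submatrix has a $U_{2,n}$-minor, a $U_{n-2,n}$-minor or a rank-$n$ ring minor.

A \defn{word matrix} is one whose rows and columns can be put in a single linear order, and given finitely many colours, so that each entry $A(x,y)$ depends only on the colours of $x$ and $y$ and on which comes first. These are the matrix versions of the letter graphs of Petkov\v{s}ek \cite{Petkovsek}.

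\begin{theorem} \label{thm:vital}
Every restricted vital matrix is a word matrix.
\end{theorem}

The proof occupies this section and the next. We fix a restricted vital matrix $A$ and a suitable $n$, and we note that the hypotheses are preserved by transposition. Two non-terminal rows, or two non-terminal columns, have the same \defn{type} if they agree on $T$. There are finitely many types because there are no long lines or colines. For the same reason, a row takes boundedly many values on the columns of one type, and dually.

\begin{lemma} \label{lem:pattern}
There is no infinite pattern in $A$ whose rows have one type and whose columns have one type. Moreover, $A$ has finitely many distinct entries.
\end{lemma}

\begin{proof}
Suppose that there is such a pattern, with entries $a, b, c_1, c_2, \ldots$. Let $u$ and $v$ be the terminal parts of its columns and of its rows, and put $Z_\theta = A[T] - \theta uv$. Consider a square submatrix of $Z_\theta$, with determinant $\alpha - \beta\theta$. If $\alpha \neq 0$, then pivoting on the corresponding submatrix of $A[T]$ subtracts $\beta/\alpha$ from the pattern. This gives large rings unless $\beta/\alpha \in \{a,b\}$. If $\alpha = 0 \neq \beta$, then we pivot on this submatrix together with the first row and column of the pattern. That subtracts $a + b - c_1 \notin \{a,b\}$ from the rest of the pattern, which is impossible.

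So every subdeterminant of $Z_\theta$ is a multiple of $1 - a\theta$ or of $1 - b\theta$. The empty one lets us assume that $a = 0$. The $1 \times 1$ subdeterminants then show that $b \neq 0$ and that $Z_\theta$ is obtained from $A[T]$ by multiplying the block $\supp u \times \supp v$, which has no zero entries, by $\mu = 1 - b\theta$.

In the bipartite graph of non-zero entries of $A[T]$, no path from $\supp u$ to $\supp v$ avoids the edges of this block. For a shortest such path would give an induced cycle with determinant $\alpha' + \beta'\mu$, where $\alpha'\beta' \neq 0$. Hence $Z_\theta$ is a scaling of $A[T]$ whenever $\mu \neq 0$. Pivoting on $c_1$ gives $Z_{1/c_1}$, which contradicts vitality.

If $A$ had infinitely many entries, then some pair of types would have distinct rows $x_i$ and distinct columns $y_i$ with all $A(x_i,y_i)$ distinct. Each row and column takes boundedly many values on these, so a subsequence would be a pattern.
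\end{proof}

For a filter $p$ on the rows and a filter $q$ on the columns, we write
\[ a_{pq} = \lim_{x \to p}\lim_{y \to q} A(x,y) \quad\text{and}\quad b_{pq} = \lim_{y \to q}\lim_{x \to p} A(x,y) \]
when these exist in the discrete topology.

\begin{lemma} \label{lem:order}
Let $S$ be a finite set of filters that have pairwise disjoint members, each within one type. Suppose that, for each row filter $p$ and column filter $q$ in $S$, the limits $a_{pq}$ and $b_{pq}$ exist and are the only entries between some member of $p$ and some member of $q$. Then there are sets $U_s \in s$, for $s \in S$, and a linear order on their union such that, for $x \in U_p$ and $y \in U_q$, the entry $A(x,y)$ is $a_{pq}$ if $x < y$ and is $b_{pq}$ if $y < x$.
\end{lemma}

\begin{proof}
Choose the members so that only the two values occur and the inner limits are constant. For each pair with $a_{pq} \neq b_{pq}$, draw $x \to y$ if $A(x,y) = a_{pq}$, and $y \to x$ otherwise. We are done if this digraph is acyclic on some smaller members, so suppose that it never is.

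A shortest directed cycle has no chords, so its length is at most $\max(4,|S|)$. Choose such cycles one after another, each within members so small that its entries with the earlier cycles take their limiting values. Infinitely many of them pass through the same sequence of filters. Write the $i$th of these as $x_{1,i} \to y_{1,i} \to x_{2,i} \to \cdots \to y_{r,i} \to x_{1,i}$, with first indices modulo $r \geq 2$. The entry $A(x_{s,i}, y_{t,j})$ is independent of $i$ and $j$ unless $t \in \{s-1, s\}$. For $t = s$ it records whether $i \leq j$, and for $t = s-1$ it records whether $i < j$.

Let $x_{s,i}$ be an edge from $(s,i-1)$ to $(s,i)$, and let $y_{s,i}$ be an edge from $(s,i)$ to $(s+1,i-1)$. This is a square grid on a cylinder. Differences of successive rows give its stars, and differences of successive columns give its faces. So arbitrarily wide annuli are drawn in finite submatrices of $A$, and the rows form $r$ paths across them. We can apply a full twist to these paths within the grid, by following $r$ column edges from $(s,i)$ to $(s,i+r)$ for every $s$ and one fixed $i$. By Lemma~\ref{lem:twist}, this contradicts vitality.
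\end{proof}

Let $X$ and $Y$ be linearly ordered sets of rows and of columns. Their block is a \defn{band} if it has two values and there is a linear order on $X \cup Y$, inducing the given order or its reverse on each set, such that $A(x,y)$ depends only on whether $x < y$. The first step of the next proof is a version of a theorem of Atminas \cite{Atminas}.

\begin{lemma} \label{lem:classes}
Each type can be partitioned into finitely many linearly ordered classes so that the block of each row class and column class is either constant or a band.
\end{lemma}

\begin{proof}
Let $p$ and $q$ be ultrafilters on the non-terminal rows and columns. Both limits exist, by Lemma~\ref{lem:pattern}. If every pair of members had an entry outside $\{a_{pq}, b_{pq}\}$, then choosing such entries successively would give an infinite pattern. So Lemma~\ref{lem:order} applies to $\{p,q\}$. By the compactness of the space of pairs of ultrafilters, finitely many of the resulting sets $U_p \times U_q$ cover all non-terminal entries. Refining them gives a finite partition in which each block is constant or is a band for some orders. It remains to make these orders agree.

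Let $p$ be an ultrafilter on a row part. For each column part $Y$, either the rows in some member of $p$ agree on $Y$, or $p$ converges from one side to a cut of the band order and the columns of $Y$ approach this cut from the same side. In the second case, let $q_Y$ be the filter generated by the sets of columns close to the cut on that side. Apply Lemma~\ref{lem:order} to $p$ and all the $q_Y$, and shrink $U_p$ so that all columns outside the sets $U_{q_Y}$ are constant on it. The resulting order on $U_p$ is compatible with every band. By compactness, finitely many such sets cover the row parts. We refine the row parts accordingly, and then treat the columns in the same way.
\end{proof}

We fix these classes. An \defn{end} of a linear order is a non-empty initial segment with no last element, or a non-empty final segment with no first element. Its \defn{tails} are its own non-empty final segments in the first case, and initial segments in the second. An end \defn{lies in} a set if the set contains one of its tails.

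Let $\Gamma$ be the bipartite graph on the ends of the classes in which a row end and a column end are adjacent if their block is a band and they determine the same end of the band order. We use the following properties freely.
\begin{enumerate}[(E1)]
 \item An end has at most one neighbour in each class. For a row end $p$ and a column end $q$, the limits $a_{pq}$ and $b_{pq}$ along their tails exist. They differ if $p$ and $q$ are adjacent, and otherwise $A$ is constant between small tails of $p$ and $q$.
 \item Given a tail of each neighbour of an end $p$, there is a tail of $p$ on which every row or column outside the given tails is constant.
 \item If a tail is chosen for every end, then finitely many of them cover all but finitely many elements. So every end lies in one of these tails.
 \item For a finite set $S$ of ends, the union of sufficiently small tails $U_s$ has an order as in Lemma~\ref{lem:order} in which each $U_s$ has its class order, directed towards $s$. We call this a \defn{chart}.
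\end{enumerate}
The first two are immediate from Lemma~\ref{lem:classes}. The third holds because each non-principal ultrafilter on a linear order contains all the tails of some end. For the fourth, adding the class orders to the digraph of Lemma~\ref{lem:order} creates no cycle, since a class arc followed by an old arc can be shortcut.

If $S$ induces a connected graph, then the non-empty final segments of a chart contain tails of all its ends, and can be made to lie within any given tails. An end that lies in a chart determines an end of the chart's order, which we call its \defn{level}. Ends lying in $U_s$ and $U_t$ are adjacent exactly when $s$ and $t$ are adjacent and the two ends have the same level.

A \defn{track} is a two-way infinite induced path in $\Gamma$.

\begin{lemma} \label{lem:limit}
Let $p$ be an end, and fix a tail of each of its neighbours. There are a tail $U$ of $p$ and an integer $r$ with this property. If the middle vertex of an induced path of length $2r$ lies in $U$, then its two neighbours on the path lie in the fixed tails of ends $s$ and $s'$ such that $s, p, s'$ are consecutive on a track.
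\end{lemma}

\begin{proof}
By K\"onig's Lemma, there is an $r$ such that the middle three vertices of each induced path of length $2r$ centred at $p$ are consecutive on a track. Take a small chart for the ends within distance $r$ of $p$. By repeated use of (E2), if $U$ is small enough then all vertices of the given path lie in this chart. They have the same level. So the ends in whose tails they lie form an induced path centred at $p$.
\end{proof}

\begin{lemma} \label{lem:word}
If $\Gamma$ has no track, then $A$ is a word matrix.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:limit} and (E3), the induced paths of $\Gamma$ have bounded length. So its components are finite. Take a chart for each component. By (E2), it has a final segment $F$ such that every row or column outside $F$ is constant on each tail making up $F$. Finitely many of these sets, $F_1, \ldots, F_m$, cover all but finitely many elements.

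List the uncovered elements first, each with its own colour. Then list $F_1$, $F_2 \setminus F_1$, and so on, each in its chart order. Colour an element by the tails that contain it, by its constant values on the tails of those $F_i$ that do not contain it, and by its entries with the uncovered elements. This shows that $A$ is a word matrix.
\end{proof}

\section{Excluding tracks}

In this section we finish the proof of Theorem~\ref{thm:vital} by showing that $\Gamma$ has no track.

Let $\Theta$ be a finite induced subgraph of $\Gamma$ in which each column end has degree two. In very small tails of its vertices, choose rows $x_{p,0}$, then columns $y_{q,1}$, then rows $x_{p,1}$, and so on up to rows $x_{p,h}$, so that $A(x_{p,i}, y_{q,j})$ is $a_{pq}$ if $i < j$ and is $b_{pq}$ otherwise. Let $x_{p,i}$ be an edge from $(p,i)$ to $(p,i+1)$. Let $y_{q,j}$ be an edge from $(p,j)$ to $(p',j)$, where $p$ and $p'$ are the neighbours of $q$.

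We call this graph a \defn{patch} of height $h$, and we work in the submatrix formed by it and $T$. The rows $x_{p,i}$ form the \defn{strand} of $p$. Its end vertices are \defn{ports} and its end edges are \defn{pendant} rows. Differences of successive rows give cocycles supported on the edges at each vertex other than a port. Differences of successive columns give dependencies supported on the squares.

A \defn{fin} at a vertex $v$ of an induced path or cycle $C$ of $\Gamma$ is a path $v, f, f'$, with $f, f' \notin C$, such that $vf$ is the only edge between $C$ and $\{f, f'\}$.

\begin{lemma} \label{lem:cycle}
If an induced cycle $C$ has a fin at a row end, then there are non-zero constants $\mu_q$, indexed by the column ends of $C$, such that
\[ \sum_q \mu_q \lim_{y \to q} A(x,y) = 0 \quad\text{and}\quad \sum_q \mu_q(a_{pq} - b_{pq}) = 0 \]
for every row $x$ and every row end $p$. In particular, no row end has exactly one neighbour on $C$.
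\end{lemma}

\begin{proof}
Take a tall patch on $C$ and its fin $v, f, f'$, and delete all columns of $f$ except the first and last. The part on $C$, without its pendant rows, is a wide annulus drawn in this submatrix. We may take $u = (v,1)$ and $u' = (v,h)$.

The fin gives a path from $u$ to $u'$ outside the annulus. With the strand of $v$, it forms a dependency that crosses the annulus once. If the holonomy is $1$, then this dependency has non-zero flux. If not, then the stars show that the path forms a circuit with $\varphi(u)$ and $\varphi(u')$. So outcome (\ref{out:null}) of Lemma~\ref{lem:annulus} holds, and $\sum \mu_q y_{q,1} = 0$. The coefficients are determined by the stars, and hence by $C$.

The same argument works when we add a row that is constant on the patch columns of each end. Any fixed row is of this kind if the patch is chosen in small enough tails. This gives the first equation, and with it $\sum\mu_q a_{pq} = 0$. A row chosen close to $p$ after the patch gives $\sum\mu_q b_{pq} = 0$.
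\end{proof}

Column ends $q$ and $q'$ are \defn{twins} if, for some $\mu \neq 0$, we have $\lim_{y \to q'} A(x,y) = \mu \lim_{y \to q} A(x,y)$ for all rows $x$ and $a_{pq'} - b_{pq'} = \mu(a_{pq} - b_{pq})$ for all row ends $p$. Twin row ends are defined dually. This is an equivalence relation, and twins have the same neighbours.

\begin{lemma} \label{lem:twins}
Let $s_1, s, s_2$ be consecutive on a track $\Pi$.
\begin{enumerate}[(i)]
 \item Every common neighbour of $s_1$ and $s_2$ is a twin of $s$. \label{out:common}
 \item If no track has a fin, then every neighbour of $s$ that is on a track is a twin of $s_1$ or of $s_2$. \label{out:nofin}
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $w \notin \Pi$ has at least two neighbours on $\Pi$. The part of $\Pi$ between the first two forms an induced cycle with $w$, and the preceding vertices of $\Pi$ give it a fin. By Lemma~\ref{lem:cycle} or its dual, $w$ has no third neighbour on $\Pi$. If the two neighbours are at distance two, then the same lemma makes $w$ a twin of the vertex between them. This proves (\ref{out:common}). If they are further apart, then rerouting $\Pi$ through $w$ gives a track with a fin.

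For (\ref{out:nofin}), it remains to consider $w \notin \Pi$ whose only neighbour on $\Pi$ is $s$. Let $w'$ be another neighbour of $w$. As there is no fin, $w'$ has a neighbour on $\Pi$. Suppose that it has just one, $s'$. Then $w$, $w'$ and the part of $\Pi$ from $s$ to $s'$ form an induced cycle with a fin at $s$, and the next vertex of $\Pi$ beyond $s'$ contradicts Lemma~\ref{lem:cycle}. So $w'$ is a twin of a vertex of $\Pi$, and that vertex must be $s$. Thus all neighbours of $w$ are twins, which is impossible for a vertex of a track.
\end{proof}

A fin will give us a large clique. We prepare for this with a lemma in the spirit of the work of Geelen and Nelson \cite{GeelenNelson} on spanning cliques.

\begin{lemma} \label{lem:points}
For each $s$ there is an integer $m$ with this property. If $\Phi$ is a non-collinear set of points in an affine space, and at least $m$ of its points are in affine circuits of size at most $s$, then the differences between some $m$ or fewer points of $\Phi$ form a matroid with a $U_{2,n}$-minor or a rank-$n$ ring minor.
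\end{lemma}

\begin{proof}
If not, then an ultraproduct gives a non-collinear set $\Phi$ with infinitely many affine circuits $C_i$ of size at most $s$, in which no finite subset gives such a minor. Choose a finite non-collinear set $Z \subseteq \Phi$ and an infinite subfamily so that the rank of $C_i$ modulo $Z$ is constant and as small as possible. By this minimality, we can pass to a subfamily that is mutually skew modulo $Z$. Put the origin $o$ in $Z$.

Only finitely many directions of differences lie in the span of $Z$. A point in this span is determined by its directions to $Z$, so the span contains finitely many points of $\Phi$. We may therefore assume that it contains no $C_i$.

Suppose that infinitely many $C_i$ have two points outside the span of $Z$ whose difference is inside it. Then we find pairs of distinct points $u_i$ and $u_i + \gamma_i g$, where $g$ and the $u_i$ are independent. Joining both points of each pair to $u_{i+1}$, cyclically, gives a large spike.

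Otherwise, we contract the differences within $Z$. For infinitely many $i$, the points of $C_i$ outside the span of $Z$ become distinct, non-zero and linearly dependent. Take a minimal dependent subset. If it has more than three points, contract the differences from $o$ to all but three of them. If three points $u_i, v_i, z_i$ remain and $u_i - v_i$ is not parallel to $z_i$, contract $z_i - o$ as well.

Now either infinitely many $i$ give two distinct non-zero points $u_i$ and $\gamma_i u_i$, or infinitely many give three points with $u_i - v_i$ parallel to $z_i$. In the first case we get a large swirl. In the second, contracting the differences between the $z_i$ gives the pairs of the previous case, and so a large spike.
\end{proof}

In the next two proofs we take patches on segments of a track that have $w$ row ends and that begin and finish with row ends. We write $O(1)$ for quantities that are bounded independently of $w$.

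\begin{lemma} \label{lem:fin}
No track has a fin.
\end{lemma}

\begin{proof}
By transposition, we may suppose that a track has a fin at a row end. Let $\Theta$ consist of the fin and a long segment centred at it, and let $G$ be a very tall patch on $\Theta$. Since $\Theta$ is a tree, the squares generate the cycles of $G$. So, after scaling, there are points $\varphi(v)$ for $v \in V(G)$ such that each edge is the difference of the points at its ends. The stars show that only ports occur in affine dependencies among these points.

\begin{claim} \label{clm:clique}
Any set of at most $w/3$ ports is the set of roots of a complete minor of $G$.
\end{claim}

Regard the paths leaving these ports as tokens on $\Theta$ that move, one at a time, as the height changes. Near the top and the bottom, slide all the tokens to distinct positions on one side of the fin. At the heights in between, any two consecutive tokens can be exchanged by using the fin as a siding. So we can make each pair adjacent in turn and then undo the moves. This proves (\ref{clm:clique}).
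\\

The edges of this minor represent the differences of the points $\varphi(\alpha)$ at its roots. The strands have independent vectors, so they form a forest on the set $\Phi$ of points of ports. Fix an integer $s$, large compared with the number of classes. By (\ref{clm:clique}) and Lemma~\ref{lem:points}, the set $Z$ of points of $\Phi$ that are in affine circuits of size at most $s$ has size $O(1)$.

For column ends $q$ and $q'$ of $\Theta$ that are consecutive in their class, $y_{q,1} - y_{q',1}$ is a combination of rows of $G$. We call this dependency a \defn{link}. It is a flow in $G$, and it \defn{uses} a port if it is non-zero on the pendant row there. Call it \defn{short} if it uses at most $s$ ports. At each point of $\Phi \setminus Z$, the flows of a short link through the ports at that point sum to zero.

By the band structure, a port is used by at most one link from each class. So $O(w/s)$ links are not short, where the implied constant depends only on the number of classes. Also, if $q$ is neither first nor last in its class in $\Theta$, then each port of a strand adjacent to $q$ is used by one of the two links at $q$.

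For each end $p$, choose disjoint tails of the ends within distance two of $p$. By (E2), shrink the tails of the neighbours of $p$ so that every row or column that is non-constant on one of them is in the chosen tail of one of its neighbours. Then take a smaller tail of $p$ as in Lemma~\ref{lem:limit}. By (E3), finitely many of these last tails contain all ends, and we assign each row end of $\Theta$ to one of them.

Consider a port $\alpha$ of an inner strand of the segment, assigned to $p$. The two adjacent column ends of the segment lie in the tails of ends $s_1$ and $s_2$ such that $s_1, p, s_2$ are consecutive on a track. Call $\alpha$ \defn{good} if, for $i = 1, 2$, it is used by a short link whose two columns are in the tail of $s_i$. All but $O(w/s) + O(1)$ ports are good.

A leaf of the forest on $\Phi$ is either in $Z$ or is the point of a port that is not good. In a forest, the degrees that are at least three sum to at most three times the number of leaves. So all but $O(w/s) + O(1)$ ports are at points outside $Z$ that have exactly two ports, both good. We call such points \defn{joints}.

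\begin{claim} \label{clm:joint}
For each terminal column, the flow along the strands given by its entries is conserved at every joint.
\end{claim}

Let $\alpha$ and $\beta$ be the ports at a joint, and let $p, s_1, s_2$ be as above for $\alpha$. Both short links use $\beta$. So the pendant row at $\beta$ is non-constant on the tails of $s_1$ and $s_2$, and it is therefore in the tail of a common neighbour $p'$. By Lemma~\ref{lem:twins}(\ref{out:common}), $p'$ is a twin of $p$. Hence a terminal column has its entries in the two pendant rows in the same ratio as either link. The links are conserved at the joint, so this proves (\ref{clm:joint}).
\\

Concatenate the strands at the joints to form maximal paths. For $s$ large and then $w$ large, these paths have at most $w/3$ end ports in all. By (\ref{clm:clique}), we can join the two end ports of each by disjoint paths of $G$. Contract these new paths and delete the rest of $G$. By the stars, the effect on $T$ is that of contracting the vectors of the new paths. These vectors are in the span of the non-terminal rows, and by (\ref{clm:joint}) they span the non-terminal part of every terminal column. So we obtain $A[T]$. As we have deleted most pendant rows, this contradicts vitality.
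\end{proof}

\begin{lemma} \label{lem:notrack}
$\Gamma$ has no track.
\end{lemma}

\begin{proof}
Suppose that $\Pi$ is a track, and take a patch of height $w$ on a segment $\Theta$. It is a rectangular grid with pendant rows along its top and bottom. Each column end $q$ of $\Theta$ has two \defn{outer vectors}. They are obtained from $y_{q,1}$ and $y_{q,w}$ by changing the entries in the two adjacent pendant rows so that the vectors are constant along every strand.

\begin{claim} \label{clm:mates}
With $O(1)$ exceptions, each pendant row is proportional to another pendant row, and each outer vector is proportional to another outer vector. The two ends involved have no common neighbour in $\Theta$.
\end{claim}

Let $p$ be a row end on a track, and take a chart for the twins of $p$ and their neighbours. Choose a final segment $F$ so late that each column outside the chart is constant on the tails in $F$ of the twins of $p$. We also require the conclusion of Lemma~\ref{lem:limit} for each tail in $F$, taking the chart's tails as the fixed tails of those neighbours that belong to the chart.

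Consider the row ends of $\Theta$ that lie in $F$. Each has its two neighbours on $\Pi$ in the chart, at its own level. Since $\Pi$ is induced, these row ends have distinct levels and no common neighbours in $\Theta$. Let $v$ and $v'$ be consecutive among them. By Lemmas~\ref{lem:limit}, \ref{lem:twins}(\ref{out:nofin}) and \ref{lem:fin}, a column end of $\Theta$ in $F$ has a neighbour on $\Pi$ that lies in the tail of a twin of $p$. So no such column end has its level strictly between those of $v$ and $v'$.

We choose the patch in tails small enough to separate distinct levels. Then the pendant rows of $v$ and $v'$ that face each other are on the same side of every patch column in the chart. On the other columns they take their limiting values. By the definition of twins, they are proportional.

The argument for outer vectors is the same, except that the two extreme vertices of $\Theta$ may cause exceptions. An end that is not on a track has a tail in which no vertex of $\Pi$ lies, by Lemma~\ref{lem:limit}. So, by (E3), a fixed finite collection of the sets $F$ contains all vertices of $\Pi$, and each contributes $O(1)$ exceptions. This proves (\ref{clm:mates}).
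\\

The differences between the two pendant rows of each strand span a space of dimension $w - 1$. So the $2w$ pendant rows fall into at least $w-1$ proportionality classes. With $O(1)$ exceptions, therefore, each has a unique proportional \defn{mate}. Mates are in series.

Two proportional outer vectors give a dependency on two columns and four pendant rows. If none of these is exceptional, then the dependency contains the mate of each of its rows, and that mate is adjacent to the other column. Contracting one row from each pair of mates makes the other an edge between two vertices of the rectangle, and makes the dependency a new square face.

These squares form $O(1)$ ribbons, each joining two intervals on the top or bottom of the rectangle. The strands in each set $F$ are joined one after another, with $O(1)$ exceptions, so the rows form $O(1)$ paths and cycles. We discard $O(1)$ squares to break the cycles. We then pass to a sequence of values of $w$ along which the arrangement of ribbons is constant, and each ribbon has bounded length or length tending to infinity. We discard those of bounded length. Pendant rows that are not in any remaining square are left as they were.

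The rectangle and the ribbons form a surface drawn in a minor $M$ of our submatrix. Let $B$ be the set of rows on its boundary. Its other rows form a system $P_w$ of $O(1)$ disjoint arcs. Contracting the leftover pendant rows in $M(P_w)$ gives $A[T]$.

Passing to a subsequence, we identify all these surfaces with one surface $\Sigma$, respecting the rectangle, the ribbons and the ends of the arcs. Consider any fixed graph in $\Sigma$ of maximum degree three that meets $\partial\Sigma$ only in ends of the arcs, where it has degree one. For large $w$, it is isotopic to a subgraph of our grid. Indeed, we can make it cross each ribbon in finitely many parallel segments, place these on distinct inner edges of the ribbon, and draw the remaining plane graph in the rectangle.

By the classification of surfaces, systems of disjoint arcs with given ends form finitely many orbits under the mapping class group of $\Sigma$ relative to its boundary. That group has a subgroup of finite index generated by finitely many Dehn twists; see \cite{FarbMargalit}, and \cite{KobayashiOmori, Stukow} for non-orientable surfaces. So we may assume that all the $P_w$ are in the orbit of one system $P$ under this subgroup.

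For large $w$, each of its generators is a twist in an $n$-wide annulus of the grid. By Lemma~\ref{lem:twist}, $M(P)$ is equivalent to $M(P_w)$. But for large $w$ the system $P$ is realized by paths of the grid in more than one way, which contradicts vitality.
\end{proof}

Lemmas~\ref{lem:word} and \ref{lem:notrack} prove Theorem~\ref{thm:vital}.

\section{Finite fields}

In this section we prove the results of the introduction. We need one more theorem on connectivity.

\begin{theorem}[Chen, Whittle, \cite{ChenWhittle}] \label{thm:CW}
Let $\kappa_M(Q,R) = \ell$ and $\kappa_M(Q',R') = \ell'$. If the number of elements outside $Q \cup R \cup Q' \cup R'$ is sufficiently large in terms of $\ell$ and $\ell'$, then for some such element $e$, one of $M \del e$ and $M/e$ preserves both connectivities.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that, for each $i$, there is a $3$-connected $M_i \in \E_k$ with at least $i$ cross ratios. Let $M$ be a non-principal ultraproduct of these matroids, represented over the ultraproduct $K$ of their fields. By a minor of $M$ we mean an internal one, that is, an ultraproduct of minors. Its finite minors are ordinary $K$-represented matroids in $\E_k$. By {\L}o\'s's Theorem, Lemma~\ref{lem:bridge} and Theorem~\ref{thm:CW} apply to $M$ and its minors.

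The cross ratios of $M$ form an infinite internal set. This set is uncountable, so it has infinite transcendence degree. By Lemma~\ref{lem:degree}, we can choose a finite $3$-connected minor $N$ with $t(N)$ maximum. Choose a $U_{2,4}$-minor $N'$ whose cross ratios are transcendental over the field generated by those of $N$. Note that $t(N) \geq t(N') = 1$.

Let $M_0$ be a minimal minor of $M$ that has minors equivalent to $N$ and to $N'$, and let $E_0 = E(N) \cup E(N')$. If $M_0$ were finite, then Lemma~\ref{lem:bridge} would contradict the choice of $N$. So it is infinite. By minimality, any way of obtaining $N$ and any way of obtaining $N'$ treat each element outside $E_0$ in opposite ways. In particular, the treatment of that element is uniquely determined in each case.

\begin{claim} \label{clm:internal}
Any matrix of $M_0$ that displays $N$, or that displays $N'$, scales to a word matrix with an internal order and colouring.
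\end{claim}

Take a matrix that displays $N$ and remove the elements of $E_0 \setminus E(N)$. The resulting matrix $A$ is vital with terminals $E(N)$. If a finite submatrix containing $N$ had a large ring minor, then Lemma~\ref{lem:bridge} would put this ring and $N$ into one finite $3$-connected minor, contrary to Lemma~\ref{lem:rigid}. So $A$ is restricted, and Theorem~\ref{thm:vital} shows that it is a word matrix.

Fix the colours and the rule giving the entries. The finite matrices with these entries that can be ordered and coloured according to this rule have finitely many minimal obstructions. Indeed, each obstruction is a word with one extra row or column, so it is encoded by a word over a larger finite alphabet, and Higman's Lemma \cite{Higman} applies. None of these obstructions occurs in $A$. By {\L}o\'s's Theorem, the order and colouring can be chosen to be internal.

Each removed row or column takes finitely many values on each type, as there are no long lines or colines. We put these elements first, with new colours, and refine the other colours accordingly. The argument for $N'$ is the same. This proves (\ref{clm:internal}).
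\\

Give each element of $E_0$ its own colour. In the word for $N$, consider an interval that contains no first or last occurrence of any colour, and let $Q$ and $R$ be the sets of elements before and after it. Every colour in the interval occurs in both $Q$ and $R$. So each cut of the word within the interval has the same finite connectivity as that between $Q$ and $R$ in the submatrix on $Q \cup R$. This connectivity is therefore $\kappa_{M_0}(Q,R)$.

A column $y$ in the interval differs from another column of its colour only in the rows between them. So $y$ is spanned by the elements before it, and also by those after it. As $y$ is not a loop, contracting it reduces $\kappa(Q,R)$. Dually, so does deleting a row in the interval. Thus an element of the interval can be removed while preserving $\kappa(Q,R)$ only in the way that is used to obtain $N$.

Finitely many such intervals cover all but finitely many elements, and the same is true for $N'$. So some interval for $N$ and some interval for $N'$ have infinite intersection. No element of this intersection can be deleted or contracted so as to preserve both connectivities. This contradicts Theorem~\ref{thm:CW}.
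\end{proof}

To change the field, we use the presentation of the foundation of a matroid by cross ratios, which rests on Tutte's Homotopy Theorem. It has the following immediate consequence; see also \cite{BJL}.

\begin{theorem}[Baker, Lorscheid, \cite{BakerLorscheid}] \label{thm:BL}
Let $\Phi$ consist of $1$ and the cross ratios of a represented matroid $M$. Suppose that a map from $\Phi$ to the non-zero elements of a field $\F'$ fixes $1$ and preserves all equations $x + y = 1$, $xyz = 1$ and $xyz = -1$ that hold among elements of $\Phi$. Then $M$ is representable over $\F'$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By Theorem~\ref{thm:main}, the $3$-connected represented matroids in $\E_k$ give only finitely many systems of equations in Theorem~\ref{thm:BL}, up to renaming the unknowns. Consider those systems that have a solution in the non-zero elements of $\F$. By the Nullstellensatz, they all have such solutions in one finite extension of the prime field of $\F$. In positive characteristic, we take this extension as $\F'$. In characteristic zero, it is a number field. Infinitely many primes $p$ split completely in it, and for all but finitely many of these the solutions reduce to non-zero solutions in $\GF(p)$.

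So every $3$-connected $\F$-representable matroid in $\E_k$ is $\F'$-representable. The other members are built from $3$-connected minors by direct sums and $2$-sums, which preserve $\F'$-representability. Finally, there are only finitely many sets of systems. Choosing one finite field for each set that is solvable in a common field gives the bound $q(k)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:modular}]
Fix a representation and three points of the line $L$. The span of each hyperplane that misses $L$ meets the span of $L$ in a point $z$. Take a minimal subset of the hyperplane that spans $z$, and contract all but one of its elements. The remaining element is parallel to $z$, so the cross ratio of $z$ with the three fixed points is a cross ratio of $M$. By Theorem~\ref{thm:main}, there are at most $c$ such points $z$. Once they are added, the line meets every hyperplane.
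\end{proof}

The use of ultraproducts means that we get no explicit value for $c$ or for $q(k)$. It would be interesting to know how fast these functions grow.

\end{document}
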